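\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Proof of order by disorder in a two-dimensional highly frustrated spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the classical pseudo-spin model on the triangular lattice that derives from the strongly trimerized kagom\'e lattice. For a positive exchange constant its groundstates are macroscopically degenerate. Mode counting and Monte-Carlo simulations have suggested that thermal fluctuations select a $120^\circ$ structure. We prove that they do, for both planar and spherical spins. At every sufficiently low temperature there is long-range $120^\circ$ order, and the infinite system has at least six Gibbs states. The sublattice magnetization and the Binder cumulant tend to one as $T\to0$, uniformly in large system sizes. The thermal energy per spin is asymptotic to $5T/12$ for planar spins and to $11T/12$ for spherical spins. The proof is a contour argument which needs neither reflection positivity nor a classification of all groundstates.
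\end{abstract}

\section{Introduction}

A frustrated magnet can order for entropic reasons even when its energy does not single out an ordered state \cite{Villain}. The effect is strongest when some groundstates have an extensive number of soft modes, as in the classical kagom\'e antiferromagnet \cite{CHS}. Counting such modes identifies a candidate state. It does not show that the candidate has long-range order.

One model of this kind describes the chiralities of the strongly trimerized kagom\'e lattice \cite{Sub,Mila}, and also a Fermi gas in the corresponding optical lattice \cite{Santos}. For an exchange constant $J>0$, Damski {\it et al} found many classical groundstates on small lattices, as well as a flat branch of soft modes around a $120^\circ$ N\'eel state \cite{Damski1,Damski2}. Honecker, Cabra, Everts, Pujol and Stauffer \cite{H06} predicted that this state is selected at low temperatures, with a specific heat per site of $5/12$ for planar spins and $11/12$ for spherical spins. Their simulations indicated a transition at $T_c\approx0.0125\,J$, close to the limit of what could be detected. The most complete study known to us is their later paper \cite{H11}. There the selection argument rests on an enumeration of discrete groundstates with up to 27 sites, and the evidence for long-range order is numerical.

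Here we prove both predictions, the second in the form of an asymptotic law for the energy. Earlier proofs of order by disorder for continuous spins, by Biskup, Chayes and Kivelson \cite{BCK} and by Biskup, Chayes and Nussinov \cite{BCN}, combine Gaussian spin-wave estimates with reflection positivity. In the present model the decisive fluctuations are quartic and remain strongly coupled as $T\to0$, and we know of no reflection positivity. We use instead the device of removing a contour by translating the domains next to it. It goes back to Dobrushin \cite{Dob}, and we follow its form in the `repair map' of Duminil-Copin, Peled, Samotij and Spinka for the loop $O(n)$ model \cite{DPSS}. Matching fields across a wide collar is likewise familiar from coarse-grained Peierls estimates \cite{Presutti}. The additional ingredients are a sharp bound on the phase-space volume of all low-energy configurations, and a way to switch off the soft modes near a contour at small cost.

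\section{Model and symmetries}

Consider a periodic triangular lattice $\Lambda$ with unit spacing and $N=L\times L$ sites, where $L$ is a multiple of three. We reserve the word {\it triangle} for the elementary triangles of one orientation and call the others {\it cells}. Both are labelled by their centres. The triangle $t$ has corners $t+d_\mu$ and the cell $p$ has sites $p-d_\mu$, where $\mu\in\mathbb{Z}_3$ and the vectors $d_\mu$ have length $1/\sqrt3$ and sum zero. Every bond lies in exactly one triangle. With the bonds grouped in this way, the Hamiltonian of \cite{H06,H11} is
\begin{equation}
H=4J\sum_t\sum_{\mu<\nu}(\vec e_\mu\cdot\vec S_{t+d_\mu})(\vec e_\nu\cdot\vec S_{t+d_\nu}),
\label{eq:H}
\end{equation}
where $\vec e_\mu=(\cos\alpha_\mu,\sin\alpha_\mu,0)$ and $\alpha_\mu=2\pi\mu/3$. The unit vector $\vec S_i$ has azimuth $\phi_i$ and third component $z_i$. For spherical spins the measure is $d\phi_i\,dz_i$. For planar spins it is $d\phi_i$, and all terms containing $z_i$ are omitted.

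The Hamiltonian is invariant under translations, under the spin reversal $\phi_i\to\phi_i+\pi$, and under a threefold rotation of the lattice combined with a cyclic permutation of the $\vec e_\mu$.

We take $J>0$ and put
\[
\eps=(T/2J)^{1/4},\qquad F_t=\sum_\mu\vec e_\mu\cdot\vec S_{t+d_\mu}.
\]
Since $\sum_\mu(\vec e_\mu\cdot\vec S_i)^2=\frac32(1-z_i^2)$, completing the square gives
\begin{equation}
\cE:=\frac{H+3JN}{T}=\sum_tE_t,\qquad
E_t=\eps^{-4}\Big(F_t^2+\frac12\sum_{i\in t}z_i^2\Big).
\label{eq:E}
\end{equation}
We write $Z=\int e^{-\cE}$, and $\langle\cdot\rangle$ for thermal averages. Let $f_t$ be the value of $F_t/\eps^2$ when the $z_i$ are set to zero. Then $|F_t-\eps^2f_t|\le\sum_{i\in t}z_i^2$, and hence
\begin{equation}
E_t\ge c\,f_t^2+c\,\eps^{-4}\sum_{i\in t}z_i^2 .
\label{eq:planar}
\end{equation}
Here and below $c$ and $C$ are positive absolute constants which may change from line to line. The closed disc of radius $r$ around $x$ is denoted by $B(x,r)$. We always assume that $T/J$ is small and that $L\ge\ln(J/T)$. In particular $L\ge\ln(1/\eps)$.

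\section{Positive exchange constant}

By \eqref{eq:E}, the groundstates are the in-plane configurations with $F_t=0$ for all $t$. We first describe those whose angles are multiples of $\pi/3$.

In an arbitrary configuration, round each spin to the nearest of the six vectors $\pm\vec e_\mu$. Write the result as $\sigma_i\vec e_{\mu_i}$ with $\sigma_i=\pm1$, and let $u_i\in[-\pi/6,\pi/6)$ be the remaining azimuthal angle. We say that $i$ {\it points to} the triangle $i-d_{\mu_i}$. The rounded spin contributes $\sigma_i$ to the sum $F_t$ of this triangle, and $-\sigma_i/2$ to those of its other two triangles.

Call a triangle {\it regular} if the rounded contributions sum to zero. This happens exactly when the three signs $\sigma_i$ agree and precisely one corner $k$ points to the triangle. The other two corners $i,j$ are then said to be {\it linked}, and
\begin{equation}
\sigma_k\,\eps^2f_t=\cos u_k+\cos(u_i\pm2\pi/3)+\cos(u_j\pm2\pi/3).
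\label{eq:link}
\end{equation}
The two signs are fixed by the rounded spins, and a spin carries opposite signs in its two links. For an irregular triangle the rounded sum has modulus at least $1/2$.

Sites and triangles together form a honeycomb lattice. The groundstates with angles in $\frac\pi3\mathbb{Z}$ are therefore its dimer coverings, together with one global sign. Their entropy per site is the known value $0.3231\ldots$ \cite{Wannier,Kasteleyn}, to be compared with $0.3158$ for $N=27$ in \cite{H11}. The links form loops, and linearizing \eqref{eq:link} shows that every loop carries exactly one soft mode. The shortest loops have three sites, which form a cell $p$ with $\mu_{p-d_\mu}=\mu$ for all $\mu$. Any cell with this property is called {\it closed}.

The vectors $b_\mu=3d_\mu$ generate the $\sqrt3\times\sqrt3$ superlattice, under which the cells fall into three classes. The cells $p$ of one class partition the sites, and the triples $\{p+d_0,p+d_1,p+d_2\}$ partition the triangles. A class $P$ and a sign $\sigma$ define a {\it N\'eel state} $\tau=(P,\sigma)$ by
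\[
\vec S^{\,\tau}_{p-d_\mu}=\sigma\vec e_\mu\qquad(p\in P).
\]
These are the six locked-in $120^\circ$ structures of \cite{H06}. Translations and spin reversal permute them transitively. Exactly one of them agrees with the rounded spin at a given site $i$. We call it the {\it phase} $\tau(i)$.

Next we expand around a N\'eel state $(P,\sigma)$. For $p\in P$ write $u_{p,\mu}=u_{p-d_\mu}$ and introduce
\[
s_p=\frac1{3\eps}\sum_\mu u_{p,\mu},\qquad
h_{p\lambda}=\frac{\sqrt3}{2\eps^2}(u_{p,\lambda+1}-u_{p,\lambda-1}),\qquad
\zeta_i=\frac{z_i}{\eps^2}.
\]
Since $\sum_\lambda h_{p\lambda}=0$, a cell has one soft coordinate $s_p$, two hard coordinates $h_p$ and, for spherical spins, three further hard coordinates $\zeta_p$. Its measure is a constant times $\eps^{12\gamma}\,ds\,dh\,d\zeta$, where
\[
\gamma=5/12\ \text{ for planar spins},\qquad \gamma=11/12\ \text{ for spherical spins}.
\]
Put
\[
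w_p=s_p^2,\qquad \nabla_\lambda w_p=w_{p+b_\lambda}-w_p,\qquad \Delta=\sum_\lambda\nabla_\lambda .
\]
The triangle $t=p+d_\lambda$ has two corners in the cell $p$ and one in the cell $p+b_\lambda$. For this triangle the right-hand side of \eqref{eq:link} is
\[
\cos u_{p+b_\lambda,\lambda}+\cos(u_{p,\lambda+1}-2\pi/3)+\cos(u_{p,\lambda-1}+2\pi/3).
\]
Taylor expansion gives
\begin{equation}
E_t=Q_{p\lambda}+O(\eps),\qquad
Q_{p\lambda}=\Big(h_{p\lambda}-\frac12\nabla_\lambda w_p\Big)^2+\frac12\sum_{i\in t}\zeta_i^2 .
\label{eq:Q}
\end{equation}
The error and its first derivatives are $O(\eps)$ uniformly on bounded sets of the scaled coordinates. Separating the mean over $\lambda$, we have
\begin{equation}
\sum_\lambda\Big(h_{p\lambda}-\frac12\nabla_\lambda w_p\Big)^2=|\eta_p|^2+\frac1{12}(\Delta w_p)^2,
\label{eq:split}
\end{equation}
where $\eta_{p\lambda}=h_{p\lambda}-\frac12\nabla_\lambda w_p+\frac16\Delta w_p$. Because $\sum_\lambda b_\lambda=0$, the operator $\Delta$ acts as a Laplacian: if the gradient of $\chi$ has Lipschitz constant $k$, then $|\Delta\chi|\le Ck$. The same holds for the adjoint of $\Delta$. Note that \eqref{eq:Q} contains no small parameter.

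As in \cite{H06}, order is measured by $\vec M_s=(3/N)\sum_{i\in\mathcal L}\vec S_i$, where $\mathcal L$ is one of the three sublattices, and by
\[
m_s^2=\langle\vec M_s^2\rangle,\qquad
U_4=1+A_0-A_0\,\langle\vec M_s^4\rangle/\langle\vec M_s^2\rangle^2 .
\]
Here $A_0=1$ for planar spins and $A_0=3/2$ for spherical spins.

\begin{theorem}\label{thm:order}
Let $J>0$, with planar or spherical spins. There are constants $a,c,C>0$ such that for $0<T\le cJ$, $L\ge\ln(J/T)$ and all sites $i,j$,
\begin{equation}
\big\langle|\vec S_j-\vec S_j^{\,\tau(i)}|\big\rangle\le C(T/J)^a .
\label{eq:LRO}
\end{equation}
Both $m_s^2$ and $U_4$ lie between $1-C(T/J)^a$ and $1$. On the infinite lattice there is, for each of the six N\'eel states $\tau$, a separate periodic Gibbs state with $\langle|\vec S_j-\vec S_j^{\,\tau}|\rangle\le C(T/J)^a$ for all $j$.
\end{theorem}

Thus a single spin determines the magnetic structure at arbitrarily large distances. At high temperatures the Gibbs state is unique by Dobrushin's criterion \cite{Georgii}, so there is a phase transition at a positive temperature.

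\begin{theorem}\label{thm:heat}
As $T\to0$, uniformly in $L\ge\ln(J/T)$, the free energy per site is $-3J+\gamma T\ln(J/T)+O(T)$, and
\begin{equation}
\langle H\rangle/N=-3J+\gamma T+o(T).
\label{eq:energy}
\end{equation}
In particular, the specific heat per site, averaged over the temperature interval $[T,2T]$, tends to $5/12$ for planar spins and to $11/12$ for spherical spins.
\end{theorem}

\section{Free energy}

Let $D_i=0$ if the cell $i+d_{\mu_i}$ is closed, and $D_i=1$ otherwise. Define the {\it cost} of a site by
\[
K_i=\sum_{t\ni i}E_t+\ln W_i+D_i\ln(1/\eps),\qquad W_i=1+|u_i|/\eps .
\]
For a set $A$ of sites, let $\cE_A$ be the sum of $E_t$ over all triangles that meet $A$. Let $G_A$ be the event that every triangle meeting both $A$ and its complement is regular, and that no link joins $A$ to its complement.

\begin{proposition}\label{prop:volume}
Let $\kappa=1/1200$. For every $A\subset\Lambda$ and every fixed configuration outside $A$, the integral over the spins in $A$ satisfies
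\begin{equation}
\int\mathbf 1_{G_A}\exp\Big(-\cE_A+\kappa\sum_{i\in A}K_i\Big)\le(C\eps^{4\gamma})^{|A|}.
\label{eq:volume}
\end{equation}
\end{proposition}

\begin{proof}
We have $\kappa\sum_{i\in A}\sum_{t\ni i}E_t\le\cE_A/2$, and we apply \eqref{eq:planar} to the remaining $\cE_A/2$. Each $z$-integration then gives a factor $C\eps^2$. The angles are left with the weight $\mathcal W=\prod_te^{-cf_t^2}$, where $t$ runs over the triangles meeting $A$. With $n=|A|$ we shall show that
\begin{align}
\int\mathcal W\prod_{i\in A}W_i^{1/3}\,d\phi_i&\le(C\eps^{5/3})^n,\label{eq:I}\\
\int\mathbf 1_{G_A}\mathcal W\prod_{i\in A}W_i^{-14}\eps^{-D_i/12}\,d\phi_i&\le(C\eps^{5/3})^n.\label{eq:II}
\end{align}
H\"older's inequality, with weights $99/100$ and $1/100$, then gives the same bound for the factors $W_i^{0.19}\eps^{-D_i/1200}$. This implies \eqref{eq:volume}.

{\it Proof of \eqref{eq:I}.} Let $g_\mu(\phi)=\eps+|\sin(\phi-\alpha_\mu)|$. Uniformly in $y\in\mathbb R$,
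\begin{equation}
\int_0^{2\pi}g_\mu(\phi)\,e^{-c(\cos(\phi-\alpha_\mu)+y)^2/\eps^4}\,d\phi\le C\eps^2 .
\label{eq:one}
\end{equation}
Indeed, the set where the sine has modulus at most $\eps$ contributes $C\eps^2$, and elsewhere we use the cosine as the integration variable.

Fix $\mu$, and assign to each $i\in A$ the triangle $i-d_\mu$. Its other two corners lie in the preceding lattice row perpendicular to $d_\mu$. Number the rows cyclically, starting from one that contains at most $n/L$ sites of $A$. Discard the factors of $\mathcal W$ assigned to this first row, and also all unassigned factors. We can now integrate row by row, from the last to the first, using \eqref{eq:one}. Since $\eps^{-2n/L}\le e^{2n}$, the result is
\[
\int\mathcal W\prod_{i\in A}g_\mu(\phi_i)\,d\phi_i\le(C\eps^2)^n\qquad(\mu=0,1,2).
\]
Of the three sines at a site, two have modulus at least $1/2$ and the third has modulus $|\sin u_i|$. Hence $g_0g_1g_2\ge c\,\eps W_i$. H\"older's inequality for the three directions gives \eqref{eq:I}.

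{\it Proof of \eqref{eq:II}.} Fix the rounded spins in $A$, in one of at most $6^n$ ways compatible with $G_A$. The links form a graph on $A$ of degree at most two. Let $k$ be its number of components, and let $m$ be the number of irregular triangles meeting $A$. These triangles are contained in $A$.

A component that is a path, possibly a single site, has two loose ends at irregular triangles. So there are at most $3m/2$ paths. A cycle has at least three sites, and at least four if it contains a site with $D_i=1$. Therefore
\begin{equation}
k\le\frac n3-\frac1{12}\sum_{i\in A}D_i+\frac{3m}2 .
\label{eq:count}
\end{equation}

From the factor $W_i^{-14}$ give $W_i^{-4}$ to each of the three triangles at $i$, and keep $W_i^{-2}$ at the site. An irregular triangle has $\eps^2|f_t|\ge1/4$ or a corner with $|u_i|\ge1/12$. Its total factor is thus at most $C\eps^4$. For a triangle with a link $\{i,j\}\subset A$, equation \eqref{eq:link} gives
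\[
f_t=\pm\frac{\sqrt3}{2\eps^2}(u_i\pm u_j+y_t)+O\Big(\sum_{l\in t\cap A}W_l^2\Big),
\]
where $y_t$ depends only on the fixed data. The total factor of this triangle is therefore at most $C(1+\eps^{-2}|u_i\pm u_j+y_t|)^{-2}$.

Choose a rooted spanning tree in each component and integrate from the leaves. Each site other than a root gives $C\eps^2$, and each root gives $\int W^{-2}du\le2\eps$. The product is $C^n\eps^{2n-k+4m}$, and \eqref{eq:count} completes the proof.
\end{proof}

For a lower bound, restrict all scaled coordinates around one N\'eel state to modulus at most one. Then \eqref{eq:Q} gives $Z\ge(c\eps^{4\gamma})^N$. Together with Proposition \ref{prop:volume} for $A=\Lambda$, this proves the free-energy statement in Theorem \ref{thm:heat}.

\section{Soft modes in an ordered region}

Call a site {\it singular} if $K_i>\frac12\ln(1/\eps)$. At a non-singular site $D_i=0$ and $|\vec S_i-\vec S_i^{\,\tau(i)}|\le2\eps^{1/2}$.

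\begin{lemma}\label{lem:phase}
If $B(x,5)$ contains no singular site, then the site $x$ and its six neighbours have the same phase.
\end{lemma}

\begin{proof}
In this disc $u_i$ and $\eps^2f_t$ are small, so all triangles are regular and all signs agree. The cell $p=x+d_{\mu_x}$ is closed. Neither of its two sites in the triangle $p+d_\lambda$ points to that triangle, so the third corner does. Since this corner has $D=0$, the cell $p+b_\lambda$ is closed. Repeating the step shows that $p-b_\lambda=p+b_{\lambda+1}+b_{\lambda-1}$ is closed as well. These cells cover the neighbours of $x$.
\end{proof}

The cost $K_i$ grows only logarithmically with the soft amplitude. To control $w$ itself we use a Harnack inequality. We include a short proof, based on Moser's logarithmic estimate \cite{Moser}.

\begin{lemma}\label{lem:harnack}
Let $r\ge10$, and let $w\ge0$ be defined on the cells of one class in the disc $B(q,10r)$ around one of them. Then
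\[
w_q\le C\min_{B(q,r)}w+Cr\|\Delta w\|,
\]
where $\|\cdot\|$ is the $\ell^2$ norm on $B(q,9r)$.
\end{lemma}

\begin{proof}
Place the disc in a periodic box of $\lceil30r\rceil^2$ cells. Extend $\Delta w$ from $B(q,9r)$ by a constant so that its mean vanishes. This at most doubles its norm. The Fourier symbol of $\Delta$ has modulus at least $c|k|^2$, and the average of $|k|^{-4}$ over the nonzero wave vectors is at most $Cr^2$. By Cauchy--Schwarz there is thus a function $g$ with $\Delta g=\Delta w$ on $B(q,9r)$ and $|g|\le G:=Cr\|\Delta w\|$ everywhere. For any $\delta>0$, the function $V=w-g+G+\delta$ is positive and satisfies $\Delta V=0$ on $B(q,9r)$. It suffices to show that $V_q\le C\min_{B(q,r)}V$.

Put $v=\ln V$. Then $\sum_\lambda e^{\nabla_\lambda v}=3$, so $\nabla_\lambda v\le\ln3$. The identity
\[
\nabla_0v_p+\nabla_1v_{p+b_0}+\nabla_2v_{p-b_2}=0
\]
and its cyclic permutations give $\nabla_\lambda v\ge-2\ln3$. Expanding the exponential, we obtain $c|\nabla v|^2\le-\Delta v$ on $B(q,8r)$. The same identity shows that
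\[
\Delta v_p=(\nabla_1v_p-\nabla_1v_{p+b_0})+(\nabla_2v_p-\nabla_2v_{p-b_2}).
\]
Let $\psi\ge0$ be a $(1/r)$-Lipschitz cutoff which equals one on $B(q,5r)$ and vanishes outside $B(q,7r)$. Summation by parts gives
\[
\sum\psi^2|\nabla v|^2\le\frac Cr\sum\psi|\nabla v|+C\le C\Big(\sum\psi^2|\nabla v|^2\Big)^{1/2}+C .
\]
The left-hand side is therefore at most $C$. Among the concentric lattice hexagons around $q$ with between $r$ and $2r$ steps per side, one has $\sum|\nabla v|^2\le C/r$. By Cauchy--Schwarz, $v$ varies by at most $C$ along this hexagon. The maximum principle for $V$ extends the bound to its interior.
\end{proof}

We now introduce two parameters. First $M$ is taken large, then $\ell\ge\ell_0(M)$, and finally $\eps\le\eps_0(M,\ell)$. In this section and the next, $c$ and $C$ do not depend on these choices. Call a site $x$ {\it good} if
\[
\sum_{i\in B(x,\ell)}K_i\le M\ell^2,
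\]
and {\it bad} otherwise. For small $\eps$ there is no singular site within distance $\ell$ of a good site. By Lemma \ref{lem:phase}, the phase is then constant on $B(x,\ell-6)$.

\begin{lemma}\label{lem:good}
Let $x$ be good, and use the scaled coordinates of the phase $\tau(x)$. On the cells in $B(x,\ell/8)$ we have $w_p\le\ell^2$ and $|h_p|,|\zeta_p|\le C\ell^2$. The sums over these cells satisfy
\[
\sum(\Delta w)^2\le CM\ell^2,\qquad\sum|\nabla w|^2\le C\sqrt M\,\ell^4 .
\]
\end{lemma}

\begin{proof}
On $B(x,\ell)$ we have $W_i\le e^{M\ell^2}$ and $E_t\le M\ell^2$. By \eqref{eq:planar} and \eqref{eq:link}, the scaled coordinates in $B(x,3\ell/4)$ are bounded independently of $\eps$. The error in \eqref{eq:Q} is thus at most one for small $\eps$. Using \eqref{eq:split}, we get
\[
\sum_{p\in B(x,\ell/2)}\big(|\eta_p|^2+|\zeta_p|^2+(\Delta w_p)^2+\ln(1+w_p)\big)\le CM\ell^2 .
\]
Take $q\in B(x,\ell/4)$ and $r=\theta\ell/\sqrt M$, where $\theta$ is a small absolute constant. The logarithmic term shows that $\min_{B(q,r)}w\le e^{CM^2/\theta^2}$. Lemma \ref{lem:harnack} gives
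\[
w_q\le Ce^{CM^2/\theta^2}+C\theta\ell^2 ,
\]
which is at most $\ell^2$ once $\theta$ is small and $\ell\ge\ell_0(M)$. The bounds on $h$ and $\zeta$ follow.

Finally, sum the identity $|\nabla w|^2=\Delta(w^2)-2w\Delta w$ against a smooth nonnegative cutoff which equals one on $B(x,\ell/8)$ and vanishes outside $B(x,\ell/5)$. After summation by parts, the first term contributes at most $C\ell^4$. By Cauchy--Schwarz, the second contributes at most $C\sqrt M\,\ell^4$.
\end{proof}

\section{Contours}

A {\it contour} is a connected component of the set of sites within distance $5\ell$ of a bad site. Let $\Gamma$ be a nonempty union of contours. Its {\it labels} are the set $X$ of its bad sites and the phases on $\Gamma\setminus X$. There are at most $7^{|\Gamma|}$ labellings. Call a labelled set {\it admissible} if its phases extend to a function $\bar\tau$ on $\Lambda\setminus X$ that takes equal values at neighbouring sites. Outside $\Gamma$, the function $\bar\tau$ need not be the actual phase.

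\begin{proposition}\label{prop:peierls}
Let $\Gamma$ be an admissible labelled set, and let $\Omega$ be the event that it is a union of contours with these labels. Then
\begin{equation}
\Big\langle\mathbf 1_\Omega\exp\Big(\frac\kappa2\sum_{i\in X}K_i\Big)\Big\rangle\le e^{-cM|\Gamma|}.
\label{eq:peierls}
\end{equation}
\end{proposition}

\begin{proof}
We remove the spins near $X$, damp the soft modes around the resulting gap, and move the remaining pieces into a common phase.

{\it Step 1: retained cells.} Choose a maximal subset $Y\subset X$ with mutual distances at least $\ell$. Put $n=\ell^2|Y|$, so that $cn\le|\Gamma|\le Cn$. Let $\rho$ denote the distance to $Y$, and note that $\rho\le\ell$ on $X$.

A cell $p$ is {\it retained} if $\rho(p)>2\ell+1$ and $p$ belongs to the class of the N\'eel state $\bar\tau$ at its sites. Retained cells with different values of $\bar\tau$ are more than 10 apart, since otherwise a path avoiding $X$ would join them. In particular, retained cells are disjoint. Let $U$ be the set of their sites, and let $A=\Lambda\setminus U$. Then
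\[
\{\rho\le2\ell\}\subset A\subset\{\rho\le2\ell+2\}.
\]
The {\it collar} consists of the retained cells with $\rho\le4\ell$, and the {\it rim} of those with $\rho\le2\ell+3$. The rim has at most $Cn/\ell$ cells. If a retained cell $p$ is not in the rim, then all cells $p\pm b_\lambda$ are retained.

On $\Omega$, all sites in and near the collar are good and have phase $\bar\tau$. Links there stay within the cells of that phase, so $G_A$ holds. The collar can be covered by $C|Y|$ of the discs in Lemma \ref{lem:good}. Hence $w\le\ell^2$ and $|h|,|\zeta|\le C\ell^2$ on the collar, and the sums over the collar satisfy
\begin{equation}
\sum(\Delta w)^2\le CMn,\qquad\sum|\nabla w|^2\le C\sqrt M\,\ell^2n .
\label{eq:collar}
\end{equation}

{\it Step 2: upper bound.} Let $\Omega_U$ be the set of configurations on $U$ that can be completed to a configuration in $\Omega$. Let $\cE^U=\cE-\cE_A$ be the energy of the triangles contained in $U$, and put $I=\int_{\Omega_U}e^{-\cE^U}$. The discs $B(y,\ell)$ with $y\in Y$ lie in $A$ and have bounded overlap. Since their centres are bad, $\sum_{i\in A}K_i\ge cMn$ on $\Omega$. Proposition \ref{prop:volume} now gives
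\begin{equation}
\int_\Omega\exp\Big(-\cE+\frac\kappa2\sum_{i\in X}K_i\Big)\le e^{-cMn}(C\eps^{4\gamma})^{|A|}\,I .
\label{eq:upper}
\end{equation}

{\it Step 3: damping.} Let $\psi(r)=\sin^2(\pi(r-2)/2)$ for $2\le r\le3$, with $\psi=0$ below this interval and $\psi=1$ above it. Define
\[
\chi_p=\prod_{y\in Y}\psi(|p-y|/\ell).
\]
At each point only boundedly many factors differ from one. Hence $|\nabla\chi|\le C/\ell$ and $|\Delta\chi|\le C/\ell^2$. We also have $\chi\le C/\ell^2$ wherever $\rho\le2\ell+5$. Counting the cells in annuli of unit width around each $y$, we find
\begin{equation}
\sum_{p\ \mathrm{retained}}\ln\frac1{\chi_p}\le C|Y|\,\ell\sum_{k=1}^{\lceil\ell\rceil}\Big(1+\Big|\ln\frac\ell k\Big|\Big)\le Cn .
\label{eq:jac}
\end{equation}
Transform a configuration in $\Omega_U$ as follows.
\begin{itemize}
\item On the collar, set $s'=\sqrt\chi\,s$, so that $w'=\chi w$.
\item On the rim, set $(h',\zeta')=\ell^{-2}(h,\zeta)$.
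\item On the rest of the collar, keep $\zeta$ and shift $h$ so that $\eta'=\eta$.
\end{itemize}
Nothing changes where $\rho>3\ell+2$. The shift of $h$ depends only on the soft coordinates of retained cells, so the map is triangular and injective. By \eqref{eq:jac} and the size of the rim, its Jacobian is at least $e^{-Cn}\ell^{-Cn/\ell}\ge e^{-Cn}$. All new coordinates are at most $C\ell^2$, and on the rim they are at most $C$.

We estimate the change in $\cE^U$ from \eqref{eq:Q}, whose errors add up to at most $Cn$. The $\zeta$ terms do not increase. If $p$ is in the rim and the triangle $p+d_\lambda$ lies in $U$, then the first term of $Q_{p\lambda}$ is at most $C$ after damping. For the other collar cells we use \eqref{eq:split} and
\[
\Delta w'=\chi\Delta w+R,\qquad R=w\Delta\chi+\sum_\lambda\nabla_\lambda\chi\,\nabla_\lambda w .
\]
The bound $w\le\ell^2$ and \eqref{eq:collar} give $\sum R^2\le C\sqrt M\,n$. Since $0\le\chi\le1$,
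\[
\sum(\Delta w')^2-\sum(\Delta w)^2\le2\Big(\sum(\Delta w)^2\sum R^2\Big)^{1/2}+\sum R^2\le CM^{3/4}n .
\]
Thus damping increases $\cE^U$ by at most $CM^{3/4}n$.

{\it Step 4: reassembly.} Fix a N\'eel state $\tau_0$. For each N\'eel state choose a symmetry that maps it to $\tau_0$ and consists of a translation of length at most one, possibly followed by spin reversal. Apply to every retained cell the symmetry belonging to its value of $\bar\tau$. By step 1, the images are distinct cells of the class of $\tau_0$, and cells with different values of $\bar\tau$ do not become adjacent. The unoccupied cells of this class contain exactly $|A|$ sites. Fill them with spins whose scaled coordinates around $\tau_0$ have modulus at most one. These fillings have measure at least $(c\eps^{4\gamma})^{|A|}$.

The triangles with no filled corner are the images of the triangles in $U$, and they keep their energy. Each of the remaining triangles involves only filled cells and images of rim cells, so its energy is at most $C$. There are at most $Cn$ such triangles. For the fixed labelled set $\Gamma$ the whole construction is injective, and therefore
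\[
Z\ge e^{-CM^{3/4}n}(c\eps^{4\gamma})^{|A|}\,I .
\]
Divide \eqref{eq:upper} by this bound. The powers of $\eps$ cancel, and $|A|\le Cn$. The quotient is at most $\exp(-cMn+CM^{3/4}n)$, which proves \eqref{eq:peierls} for large $M$.
\end{proof}

It remains to find admissible sets. Call a contour {\it small} if its diameter is at most $L/10$, and {\it large} otherwise. A small contour can be viewed as a subset of the plane, and its complement consists of an exterior and possibly some holes. We say that it {\it encloses} its own sites and those in its holes.

We use the following fact about the infinite triangular lattice: for a finite connected set $\Gamma$ and any component of its complement, the sites of that component adjacent to $\Gamma$ form a connected set. This is Lemma 2 of \cite{Timar}, applied with the elementary three-cycles as generators of the cycle space.

\begin{lemma}\label{lem:top}
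(a) Suppose that two sites are not enclosed by any member of a family of small contours. Then every path between them can be changed to avoid this family, in such a way that all new sites lie outside all contours.

(b) Every small contour is admissible. So is the union of all large contours, if it is nonempty.
\end{lemma}

\begin{proof}
The sites outside a contour and adjacent to it belong to no contour. They are therefore good.

For (a), take a contour of the family that the path visits. Replace the part of the path from the first visit to the last by a detour through the connected exterior boundary. This reduces the number of visited contours, and we repeat.

For (b), recall that a good site has the same phase as its neighbours. It is thus enough to show that each component of the complement has a single phase along its boundary. For a small contour this follows from the connectedness of that boundary. For the union of the large contours, take two boundary sites in one component of its complement. No small contour encloses them, since a large contour does not fit into a hole of a small one. By (a) they are joined by a path outside all contours, and the phase is constant along this path.
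\end{proof}

There are at most $C^m$ connected labelled sets of $m$ sites containing a given site. We now fix $M$ so large that their total weight $C^me^{-cMm}$ is at most $e^{-20m}$. The right-hand side of \eqref{eq:peierls} factorizes over components, and a large contour has at least $L/10$ sites. Its sum over all nonempty unions of large contours is therefore at most
\begin{equation}
\exp\Big(N\sum_{m\ge L/10}e^{-20m}\Big)-1\le e^{-L}\le T/J .
\label{eq:large}
\end{equation}

\section{Sublattice order and specific heat}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Fix $\ell=\ell_0(M)$. Every singular site is bad. By Proposition \ref{prop:peierls}, a given labelled set $\Gamma$ occurs as a small contour containing a singular site with probability at most $\eps^{\kappa/4}e^{-cM|\Gamma|}$. A small contour of $m$ sites that encloses $i$ has a site within distance $m$ of $i$. Hence the probability that there is a large contour, or that a small contour with a singular site encloses $i$ or $j$, is at most
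\[
T/J+C\eps^{\kappa/4}\sum_{m\ge1}m^2e^{-20m}\le C\eps^{\kappa/4}.
\]
Outside this event, Lemma \ref{lem:top}(a) gives a path from $i$ to $j$ that avoids all contours with singular sites. The path stays more than $5\ell$ away from every singular site. By Lemma \ref{lem:phase} we have $\tau(j)=\tau(i)$, and so $|\vec S_j-\vec S_j^{\,\tau(i)}|\le2\eps^{1/2}$. This proves \eqref{eq:LRO} with $a=\kappa/16$.

Let $\delta$ denote the right-hand side of \eqref{eq:LRO}. A N\'eel state is constant on each sublattice, so averaging over $j\in\mathcal L$ gives $\langle|\vec M_s|\rangle\ge1-\delta$. Thus $m_s^2\ge1-2\delta$. The bounds on $U_4$ follow from $m_s^4\le\langle\vec M_s^4\rangle\le m_s^2$.

Finally, take a subsequential limit $L\to\infty$. It is a Gibbs state invariant under translations and spin reversal. Let $\delta_\tau$ be the infinite-volume average of $|\vec S_j-\vec S_j^{\,\tau}|$ over $j$, which exists almost surely by the ergodic theorem. Averaging \eqref{eq:LRO} over finite boxes and passing to the limit gives $\langle\min_\tau\delta_\tau\rangle\le\delta$. The six events $\{\delta_\tau\le2\delta\}$ therefore have a union of probability at least $1/2$. They are disjoint for $\delta<1/4$, because $\delta_\tau+\delta_{\tau'}\ge1$ whenever $\tau\ne\tau'$. By symmetry each has positive probability.

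These are tail events, and conditioning a Gibbs state on a tail event gives a Gibbs state \cite{Georgii}. The six conditioned states are mutually singular and invariant under the superlattice. Each satisfies $\langle|\vec S_j-\vec S_j^{\,\tau}|\rangle\le6\delta$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
It remains to prove \eqref{eq:energy}, that is, $\langle\cE\rangle/N\to\gamma$. Consider any sequence $T\to0$ with $L\ge\ln(J/T)$.

A good site has $K_i\le M\ell^2$, and a bad site lies in the set $X$ of its contour. Summing \eqref{eq:peierls} with $\ell=\ell_0(M)$, and using \eqref{eq:large}, we obtain $\langle e^{\kappa K_i/2}\rangle\le C$. In particular, the local energies $E_t$ are uniformly integrable.

Next we let $\ell$ vary. A contour has at least $\ell^2$ sites, so the same estimates give
\begin{equation}
\limsup_{T\to0}\ \mathrm{Prob}(x\text{ is bad at scale }\ell)\le e^{-\ell^2}\qquad(\ell\ge\ell_0(M)).
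\label{eq:tail}
\end{equation}
Condition on $\tau(0)=\tau_0$. By rotation and reversal symmetry, this event has probability $1/6$, and the conditioning does not change the mean of $\frac13\sum_{t\ni0}E_t$, which is $\langle\cE\rangle/N$. By Theorem \ref{thm:order}, the phase equals $\tau_0$ in any fixed disc with conditional probability tending to one.

Lemma \ref{lem:good} and \eqref{eq:tail} show that the scaled coordinates are tight, and that every subsequential limit law $\nu$ has finite moments of all orders. The law $\nu$ is invariant under the superlattice, because the events $\tau(0)=\tau_0$ and $\tau(b_\lambda)=\tau_0$ differ by a set of vanishing probability. Put $Q_p=\sum_\lambda Q_{p\lambda}$. By \eqref{eq:Q} and uniform integrability,
\[
\langle\cE\rangle/N\to\nu(Q_p)/3
\]
along the subsequence.

Let $\xi$ be one of the independent scaled coordinates of the cell $p$. Let $g$ be a smooth, compactly supported function of the coordinates of finitely many cells. We include among these the cell of the origin and all cells that interact with $p$. For small $\eps$, integration by parts gives $\langle\partial_\xi g\rangle=\langle g\,\partial_\xi\cE\rangle$. Since \eqref{eq:Q} also holds for first derivatives, the limit is
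\[
\nu(\partial_\xi g)=\nu\Big(g\sum_q\partial_\xi Q_q\Big).
\]
The moment bounds allow us to remove the compact support and take $g=\xi$. Thus $\sum_q\nu(\xi\,\partial_\xi Q_q)=1$.

Give $s$ the weight $k_\xi=1$, and give $h$ and $\zeta$ the weight $k_\xi=2$. Then $Q_q$ is homogeneous of weighted degree four. Multiply the last identity by $k_\xi$ and sum over the coordinates of $p$. Translation invariance and Euler's identity yield
\[
4\,\nu(Q_p)=\sum_{\xi\text{ of }p}k_\xi=12\gamma ,
\]
the sum being $5$ for planar spins and $11$ for spherical spins. Every subsequential limit of $\langle\cE\rangle/N$ therefore equals $\gamma$.
\end{proof}

\section{Conclusions and outlook}

For $J>0$, the classical model \eqref{eq:H} has long-range $120^\circ$ order at all sufficiently low positive temperatures. The selected states are those predicted in \cite{H06,H11}. They prevail over all other configurations, including groundstates with angles that no discrete enumeration covers. In the dimer description they are the coverings with the largest number of loops, and each loop gains a factor of order $(J/T)^{1/4}$ from its soft mode. The order saturates as $T\to0$, and the thermal energy has the predicted coefficients $5/12$ and $11/12$.

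Several questions are not settled here. The constants in the proof are far from optimal, so it gives no useful estimate of $T_c$ and says nothing about the nature of the transition. We have constructed six Gibbs states but have not shown that every periodic Gibbs state is a mixture of them. The specific heat is determined only after averaging over a temperature interval, and a pointwise limit would need control of the energy correlations in the quartic model \eqref{eq:Q}. Finally, we have not treated $J<0$, where the lock-in is a harmonic effect and a different volume estimate would be required, nor the quantum model.

\end{document}
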